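\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amscd}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{convention}[equation]{Convention}
\newtheorem{remark}[equation]{Remark}

\newcommand{\spectra}{\mathsf{Spec}}
\newcommand{\creff}{\operatorname{cr}}
\newcommand{\der}{\partial}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Part}{Part}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[A short proof of the chain rule for spectra]{A short proof of the chain rule for Goodwillie derivatives of functors of spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55P42, 55P65}

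\begin{abstract}
We give a short proof of Ching's chain rule for the Goodwillie derivatives of a composite $FG$ of functors from spectra to spectra, where $F$ is finitary and both $G$ and the base object are arbitrary. The $n$th cross-effect of $FG$ splits as a sum indexed by the covers of a set with $n$ elements. Multilinearization kills the covers that are not partitions, and turns the others into the terms of the composition product. Both assertions are checked one variable at a time, using only first-order calculus.
\end{abstract}

\maketitle

\section*{Introduction}

This paper gives a short proof of the chain rule for functors of spectra. Goodwillie's calculus \cite{goodwillie} attaches to a homotopy functor $F:\spectra\to\spectra$ and a spectrum $X$ a sequence of derivatives $\der_nF(X)$, $n\geq1$. These are spectra with $\Sigma_n$-action, and they are the coefficients of the layers in the Taylor tower of $F$ at $X$. Ching \cite[Theorem 1.15]{ching} showed that the resulting symmetric sequences convert composition of functors into the composition product~$\circ$.

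\begin{mainthm}[Ching]
If $F,G:\spectra\to\spectra$ are homotopy functors and $F$ preserves filtered homotopy colimits, then for every spectrum $X$ there is an equivalence of symmetric sequences
\[ \der_*(FG)(X)\simeq \der_*F(GX)\circ\der_*G(X). \]
\end{mainthm}

The idea of our proof is to expand twice. The spectrum $\der_n(FG)(X)$ is the coefficient of the multilinear part of $FG(X\vee Z_1\vee\dots\vee Z_n)$. Now $G(X\vee Z_1\vee\dots\vee Z_n)$ is the sum of $GX$ and one cross-effect of $G$ for each nonempty subset of $\{1,\dots,n\}$. Applying $F$ gives a sum with one cross-effect of $F$ for each set $\lambda$ of such subsets. If some $i$ lies in no member of $\lambda$, the corresponding term is constant in $Z_i$. If some $i$ lies in two members, the term vanishes to second order in $Z_i$. So only the partitions contribute, and the first-order chain rule identifies their contributions.

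The original proof works with Taylor towers. It compares $P_n(FG)$ with $P_n((P_nF)G)$ and $P_n(F(P_nG))$ for all $n$, determines the whole tower of $FG$ for homogeneous $F$, and then argues by induction up the tower of $F$. The later treatments of Arone and Ching \cite{arone-ching} and of Blans and Blom \cite{blans-blom} also use this comparison for all $n$, together with substantial constructions of multiplicative structure on the derivatives. (Lurie \cite[\S6.3]{lurie} proves a dual statement for coderivatives.) Here the comparison is needed only for $n=1$, where we prove it in a few lines. There is no induction on a tower, no homogeneous case, no estimate of the degree of a composite, and no reduction to the base object $*$. From calculus we quote just two facts, each about a single functor: the construction of the linearization $P_1$, and the description of derivatives as multilinearized cross-effects. Both are also used in \cite{ching}.

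The individual ingredients have precedents. The splitting into cross-effects is due to Eilenberg and Mac Lane \cite{eilenberg-maclane}. In abelian functor calculus, Johnson and McCarthy \cite{johnson-mccarthy} describe the cross-effects of a composite and prove a first-order chain rule, and Bauer, Johnson, Osborne, Riehl and Tebbe \cite{bjort} deduce higher chain rules from the first-order one; that work is the closest in spirit to ours. For maps of abelian groups, the expansion over covers appears in Hartmann \cite{hartmann}, who also explains how it degenerates to the classical Fa\`a di Bruno formula. Chain rules for first Goodwillie derivatives go back to Klein and Rognes \cite{klein-rognes}. Our contribution is to show that this expansion and first-order calculus suffice for Ching's theorem in full, including the symmetric group actions. We do not recover the formulas for $P_n(FG)$ in \cite{ching}, or the operadic and unstable results of \cite{arone-ching,blans-blom}.

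\subsection*{Outline of the paper}
Definitions and the quoted results are in \S\ref{sec:prelims}. In \S\ref{sec:maps} we expand the cross-effects of $FG$ and obtain two comparison maps. In \S\ref{sec:proof} we show that both become equivalences after multilinearization, which proves the theorem. That step uses three elementary properties of $P_1$, proved in \S\ref{sec:linear}.

\section{Preliminaries} \label{sec:prelims}

We first recall linearizations, cross-effects, derivatives and the composition product, indexing everything by finite sets.

\begin{convention}
We work in the $\infty$-category $\spectra$ of spectra, with sphere spectrum $S$. A homotopy functor on a model category of spectra induces a functor on $\spectra$, and all limits, colimits and fibres below are the homotopy invariant ones. An equivalence of spectra with $\Sigma_n$-action corresponds, in the model category, to a zigzag of equivariant maps that are weak equivalences.

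A functor $\spectra\to\spectra$ is \emph{finitary} if it preserves filtered colimits, \emph{reduced} if it preserves $*$, and \emph{linear} if it is reduced and takes pushout squares to pullback squares. For a finite set $I$, a functor $\spectra^I\to\spectra$ is \emph{multireduced}, or \emph{multilinear}, if it is reduced, or linear, in each variable. Given $Z=(Z_i)_{i\in I}$ and $U\subseteq I$, we write $Z_U=(Z_i)_{i\in U}$.
\end{convention}

\begin{definition}[Symmetric functors]
A \emph{symmetric sequence} is a functor to $\spectra$ from the groupoid of nonempty finite sets and bijections. A \emph{symmetric functor} is a collection of functors $\spectra^I\to\spectra$ that is also functorial in bijections of $I$. Precisely, it is a functor on the $\infty$-category $\coprod_{n\geq1}(\spectra^n)_{h\Sigma_n}$ of pairs $(I,Z)$. Evaluating at $(S,\dots,S)$ turns a symmetric functor into a symmetric sequence. A map of symmetric functors is an equivalence if it is one on each $\spectra^I$, so the symmetry can be ignored once a map has been constructed.
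\end{definition}

\begin{definition}[Linearization] \label{def:linear}
Let $H:\spectra\to\spectra$ be reduced. Applying $H$ to the pushout square
\begin{equation} \label{eq:square}
\begin{CD} Z @>>> C_1 \\ @VVV @VVV \\ C_2 @>>> \Sigma Z \end{CD}
\qquad\qquad (C_1\simeq C_2\simeq *)
\end{equation}
gives a natural map $t_H:H(Z)\to\Omega H(\Sigma Z)$. The \emph{linearization} of $H$ is the colimit
\[ P_1H:=\colim\,(H\to\Omega H\Sigma\to\Omega^2H\Sigma^2\to\cdots) \]
along the maps $\Omega^mt_H\Sigma^m$. For a multireduced $A:\spectra^I\to\spectra$, let $P_1^iA$ be its linearization in the variable $Z_i$, which is again multireduced. The \emph{multilinearization} $LA$ is obtained by applying $P_1^i$ for each $i\in I$ in turn. A \emph{$P_1$-equivalence} is a map that $P_1$ takes to an equivalence, and likewise for $P_1^i$ and $L$.
\end{definition}

Our first quoted result is that \emph{$P_1H$ is linear and $H\to P_1H$ is initial among maps from $H$ to linear functors; similarly, $A\to LA$ is the initial map from $A$ to a multilinear functor}. See \cite[Theorem 1.8]{goodwillie} and \cite[\S\S6.1.1, 6.1.3]{lurie}. By this universal property, $L$ does not depend on the order of the variables, and $A\to LA$ is a map of symmetric functors when $A$ is symmetric. Since any variable may be linearized first, \emph{a map that is a $P_1^i$-equivalence for one $i$ is an $L$-equivalence}. The formula shows that $P_1$ and $L$ preserve finite sums and fibre sequences, and that $P_1^i$ can be computed with the other variables held fixed.

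\begin{definition}[Cross-effects] \label{def:cross}
For any $A:\spectra^I\to\spectra$, put $R^iA:=\fib(A\to A|_{Z_i=*})$. Let $RA$ be the result of applying all the $R^i$. Equivalently, and with no choice of order, $RA(Z)$ is the total fibre of the $I$-cube obtained by applying $A$ to the maps $Z_i\to *$. The functor $RA$ is multireduced. The map $RA\to A$ is an equivalence if $A$ is multireduced, and $RA\simeq *$ if $A$ is independent of one of its variables. Also, $R$ preserves finite sums and fibre sequences.

The \emph{cross-effects of $F:\spectra\to\spectra$ at $X$} are the functors
\[ \creff^X_IF:=R\Bigl(Z\mapsto F\bigl(X\vee\textstyle\bigvee_{i\in I}Z_i\bigr)\Bigr). \]
For nonempty $I$ these form a symmetric functor, and $\creff^X_\emptyset F=FX$.
\end{definition}

\begin{lemma} \label{lem:split}
The composites $\creff^X_UF(Z_U)\to F(X\vee\bigvee_{i\in U}Z_i)\to F(X\vee\bigvee_{i\in I}Z_i)$ give an equivalence
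\[ \bigvee_{U\subseteq I}\creff^X_UF(Z_U)\xrightarrow{\ \sim\ }F\Bigl(X\vee\bigvee_{i\in I}Z_i\Bigr), \]
natural in $Z$ and in bijections of $I$.
\end{lemma}
\begin{proof}
Naturality is clear from the description of the map. For any $A:\spectra^I\to\spectra$, the map $*\to Z_i$ gives a section of $A\to A|_{Z_i=*}$, so $R^iA\vee A|_{Z_i=*}\to A$ is an equivalence. Split the right-hand side in this way in each variable. Choosing $R^i$ for $i\in U$, and $Z_i=*$ for $i\notin U$, gives the summand indexed by $U$ and its stated inclusion.
\end{proof}

\begin{definition}[Derivatives]
Following \cite[Definitions 1.6 and 1.7]{ching}, let $F_X(Z):=\fib(F(X\vee Z)\to FX)$, let $D_nF_X$ be the $n$th layer of its Taylor tower, and define
\[ \der_nF(X):=\creff_n(D_nF_X)(S,\dots,S). \]
Here $\creff_n$ is the cross-effect at $*$ for the set $\{1,\dots,n\}$.
\end{definition}

Our second quoted result is that \emph{for every functor $H:\spectra\to\spectra$ there is a natural equivalence $\creff_n(D_nH)\simeq L\creff_nH$ of symmetric functors}. See \cite[Theorem 6.1]{goodwillie}, and \cite[\S6.1.3]{lurie} for general source categories. The functors $F_X$ and $F(X\vee-)$ differ by a constant, which $R$ kills. Hence the symmetric sequence of derivatives is given by
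\begin{equation} \label{eq:der}
\der_IF(X)\simeq(L\creff^X_IF)(S,\dots,S).
\end{equation}
From now on we use only this description.

\begin{lemma} \label{lem:finitary}
If $F$ is finitary, then for each spectrum $W$ and nonempty finite set $J$, the functor $L\creff^W_JF$ preserves colimits in each variable. There is an equivalence of symmetric functors
\[ (L\creff^W_JF)(Y)\simeq\der_JF(W)\wedge\bigwedge_{j\in J}Y_j. \]
\end{lemma}
\begin{proof}
The constructions $R$ and $L$ use only finite limits, suspensions and sequential colimits, all of which commute with filtered colimits of spectra. So $L\creff^W_JF$ is finitary in each variable. Being multilinear, it also preserves finite colimits in each variable, and hence all colimits.

For a presentable stable $\infty$-category $\mathcal{D}$, evaluation at $S$ is an equivalence from colimit-preserving functors $\spectra\to\mathcal{D}$ to $\mathcal{D}$ \cite[Corollary 1.4.4.6]{lurie}. Using this once for each variable, evaluation at $(S,\dots,S)$ identifies the functors $\spectra^J\to\spectra$ that preserve colimits in each variable with spectra. This evaluation is invariant under permutations of $J$, so it also identifies symmetric functors of this kind with symmetric sequences. By \eqref{eq:der}, both sides of the claimed equivalence evaluate to $\der_*F(W)$.
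\end{proof}

\begin{definition}[Covers, partitions and the composition product] \label{def:comp}
A \emph{cover} of a nonempty finite set $I$ is a set $\lambda$ of nonempty subsets of $I$ whose union is $I$. It is a \emph{partition} if its members are pairwise disjoint. Write $\Part(I)\subseteq\Cov(I)$ for the sets of partitions and of covers. The \emph{composition product} of symmetric sequences $A$ and $B$ is
\[ (A\circ B)_I:=\bigvee_{\lambda\in\Part(I)}A_\lambda\wedge\bigwedge_{U\in\lambda}B_U. \]
A bijection $g:I\to I'$ maps the summand for $\lambda$ to the summand for $g\lambda$, using the induced bijections $\lambda\to g\lambda$ and $U\to gU$. If the partitions of $\{1,\dots,n\}$ are grouped into $\Sigma_n$-orbits, each orbit contributes a spectrum induced up from the stabilizer of one partition. This gives the formula in \cite[Definition 1.13]{ching}.
\end{definition}

\begin{theorem}[Ching] \label{thm:main}
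If $F,G:\spectra\to\spectra$ are homotopy functors and $F$ preserves filtered homotopy colimits, then for every spectrum $X$ there is an equivalence of symmetric sequences
\[ \der_*(FG)(X)\simeq \der_*F(GX)\circ\der_*G(X). \]
\end{theorem}

\section{The cross-effects of $FG$ and the comparison maps} \label{sec:maps}

In this section $F$, $G$ and $X$ are arbitrary, and $I$ is a nonempty finite set. We compute $\creff^X_I(FG)$ by applying Lemma \ref{lem:split} twice.

\begin{definition} \label{def:E}
For a set $\lambda$ of nonempty subsets of $I$, define $E_\lambda:\spectra^I\to\spectra$ by
\[ E_\lambda(Z):=(\creff^{GX}_\lambda F)\Bigl(\bigl(\creff^X_UG(Z_U)\bigr)_{U\in\lambda}\Bigr). \]
We call $\creff^X_UG(Z_U)$ the \emph{entry indexed by $U$}. Bijections of $I$ act as in Definition \ref{def:comp}. Thus the sum of the $E_\lambda$ over all $\lambda$, or over all covers, or over all partitions, is a symmetric functor.
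\end{definition}

\begin{proposition} \label{prop:covers}
If $\lambda$ is a cover then $E_\lambda$ is multireduced, and there is an equivalence of symmetric functors
\[ \creff^X_I(FG)\simeq\bigvee_{\lambda\in\Cov(I)}E_\lambda. \]
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:split} to $G$ at $X$, and then to $F$ at $GX$ with the nonempty subsets of $I$ as indexing set. This gives equivalences, natural in $Z$ and in bijections of $I$,
\[ FG\Bigl(X\vee\bigvee_{i\in I}Z_i\Bigr)\simeq F\Bigl(GX\vee\bigvee_{\emptyset\neq U\subseteq I}\creff^X_UG(Z_U)\Bigr)\simeq\bigvee_\lambda E_\lambda(Z), \]
where $\lambda$ runs over all sets of nonempty subsets of $I$. Now apply $R$. The left side becomes $\creff^X_I(FG)$. If $\lambda$ is not a cover, then $E_\lambda$ is independent of some variable, so $RE_\lambda\simeq *$. If $\lambda$ is a cover and $Z_i=*$, choose $U\in\lambda$ containing $i$. The entry indexed by $U$ is then trivial, and hence so is $E_\lambda(Z)$. Thus $E_\lambda$ is multireduced and $RE_\lambda\to E_\lambda$ is an equivalence.
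\end{proof}

\begin{definition}[The comparison maps] \label{def:maps}
For a partition $\lambda$ of $I$, put
\[ M_\lambda(Z):=(L\creff^{GX}_\lambda F)\Bigl(\bigl((L\creff^X_UG)(Z_U)\bigr)_{U\in\lambda}\Bigr). \]
The maps from the cross-effects of $F$ and $G$ to their multilinearizations induce maps $\beta_\lambda:E_\lambda\to M_\lambda$, natural in bijections of $I$. We therefore have maps of symmetric functors
\[ \creff^X_I(FG)\xleftarrow{\ \alpha\ }\bigvee_{\lambda\in\Part(I)}E_\lambda\xrightarrow{\ \beta\ }\bigvee_{\lambda\in\Part(I)}M_\lambda, \]
where $\alpha$ is the inclusion of summands given by Proposition \ref{prop:covers}, and $\beta$ is the sum of the $\beta_\lambda$.
\end{definition}

\section{Proof of the main theorem} \label{sec:proof}

We now show that $\alpha$ and $\beta$ are $L$-equivalences. In each case we fix all the variables but one and use Proposition \ref{prop:first}, whose proof depends only on the properties of $P_1$ recalled in \S\ref{sec:prelims}.

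\begin{proposition} \label{prop:alpha}
If $\lambda$ is a cover but not a partition, then $LE_\lambda\simeq *$. Hence $\alpha$ is an $L$-equivalence.
\end{proposition}
\begin{proof}
Choose distinct $U,V\in\lambda$ and $i\in U\cap V$, and fix $Z_j$ for $j\neq i$. Define $B(Z',Z'')$ by the formula for $E_\lambda$, substituting $Z'$ for $Z_i$ in the entry indexed by $U$, and $Z''$ for $Z_i$ in all other entries. If $Z'=*$ then the entry indexed by $U$ is trivial, and if $Z''=*$ then the entry indexed by $V$ is trivial. So $B$ is multireduced. Since $E_\lambda(Z)=B(Z_i,Z_i)$, Proposition \ref{prop:first}(1) gives $P_1^iE_\lambda\simeq *$, and therefore $LE_\lambda\simeq *$.
\end{proof}

\begin{proposition} \label{prop:beta}
If $F$ is finitary and $\lambda$ is a partition, then $M_\lambda$ is multilinear and $\beta_\lambda$ is an $L$-equivalence. Hence $\beta$ is an $L$-equivalence.
\end{proposition}
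\begin{proof}
Write $A=\creff^{GX}_\lambda F$ and $B_U=\creff^X_UG$. Because $\lambda$ is a partition, each variable $Z_i$ occurs in exactly one entry. As a functor of $Z_i$, therefore, $M_\lambda$ is a composite of two linear functors of spectra, and so is linear. Factor $\beta_\lambda$ as
\[ A\bigl((B_U)_{U\in\lambda}\bigr)\longrightarrow(LA)\bigl((B_U)_{U\in\lambda}\bigr)\longrightarrow(LA)\bigl((LB_U)_{U\in\lambda}\bigr). \]
We break each of these maps into steps that linearize a single variable. All the intermediate functors are multireduced, and it suffices to show that each step is a $P_1^i$-equivalence for some $i$.

The first map has one step for each $U\in\lambda$. It is induced by $A'\to P_1^UA'$, where $A'$ is a partial linearization of $A$. Choose $i\in U$ and fix $Z_j$ for $j\neq i$, which fixes every entry except the one indexed by $U$. As a map of functors of $Z_i$, the step then has the form $HK\to(P_1H)K$, where $H$ is $A'$ as a functor of that entry, and $K$ is $B_U$ as a functor of $Z_i$. Both are reduced, so the step is a $P_1^i$-equivalence by Proposition \ref{prop:first}(2).

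The second map has one step for each $i\in I$. It is induced by $B'\to P_1^iB'$, where $B'$ is a partial linearization of $B_U$ and $U$ is the member of $\lambda$ containing $i$. With $Z_j$ fixed for $j\neq i$, the step has the form $HK\to H(P_1K)$, where $H$ is $LA$ as a functor of the entry indexed by $U$, and $K$ is $B'$ as a functor of $Z_i$. By Lemma \ref{lem:finitary}, $H$ preserves colimits. So the step is a $P_1^i$-equivalence by Proposition \ref{prop:first}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:alpha} and \ref{prop:beta}, the maps $L\alpha$ and $L\beta$ give an equivalence of symmetric functors
\[ L\creff^X_I(FG)\simeq\bigvee_{\lambda\in\Part(I)}M_\lambda. \]
Evaluate at $(S,\dots,S)$. Using \eqref{eq:der} for $FG$ and for $G$, and then Lemma \ref{lem:finitary}, we obtain
\begin{align*}
\der_I(FG)(X)&\simeq\bigvee_{\lambda\in\Part(I)}(L\creff^{GX}_\lambda F)\bigl((\der_UG(X))_{U\in\lambda}\bigr)\\
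&\simeq\bigvee_{\lambda\in\Part(I)}\der_\lambda F(GX)\wedge\bigwedge_{U\in\lambda}\der_UG(X).
\end{align*}
Both equivalences come from equivalences of symmetric functors, so they are natural in bijections of $I$. The last expression is $(\der_*F(GX)\circ\der_*G(X))_I$.
\end{proof}

\begin{remark}
The hypothesis on $F$ entered only through Lemma \ref{lem:finitary}. The theorem thus holds whenever the functors $L\creff^{GX}_JF$ preserve colimits in each variable. Some hypothesis is needed, by an example of Kuhn recalled in \cite[Example 1.18]{ching}.
\end{remark}

\section{Basic results on linearizations of composite functors} \label{sec:linear}

It remains to prove the three facts used above. All are known. The first is the two-variable case of \cite[Lemma 3.2]{goodwillie}. The others are instances of \cite[Proposition 6.1]{ching} with $n=1$, and the factorization that we use for (2) is the first-order case of the one used there.

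\begin{proposition} \label{prop:first}
Let $B:\spectra^2\to\spectra$ be multireduced, and let $H,K:\spectra\to\spectra$ be reduced.
\begin{enumerate}
\item The functor $Z\mapsto B(Z,Z)$ has trivial linearization.
\item The map $HK\to(P_1H)K$ is a $P_1$-equivalence.
\item If $H$ preserves colimits, then $HK\to H(P_1K)$ is a $P_1$-equivalence.
\end{enumerate}
\end{proposition}

\begin{proof}
For a reduced functor $N$, let $\sigma_N:\Sigma N(Z)\to N(\Sigma Z)$ be adjoint to $t_N$, and let $\sigma_N^m:\Sigma^mN(Z)\to N(\Sigma^mZ)$ be its $m$-fold iterate. We have
\[ \pi_kP_1N(Z)=\colim_m\pi_{k+m}N(\Sigma^mZ), \]
with transition maps induced by $\sigma_N$. This gives the following criterion.
\begin{itemize}
\item[$(*)$] $P_1N\simeq *$ if and only if, for every $Z$, every class in $\pi_*N(Z)$ is sent to zero by some $\sigma_N^m$.
\end{itemize}

(1) Let $N(Z)=B(Z,Z)$. The maps in \eqref{eq:square} define a map of squares in $\spectra^2$
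\[
\begin{CD} (Z,Z) @>>> (C_1,C_1) \\ @VVV @VVV \\ (C_2,C_2) @>>> (\Sigma Z,\Sigma Z) \end{CD}
\qquad\longrightarrow\qquad
\begin{CD} (C_1,C_2) @>>> (C_1,\Sigma Z) \\ @VVV @VVV \\ (\Sigma Z,C_2) @>>> (\Sigma Z,\Sigma Z). \end{CD}
\]
Explicitly, if \eqref{eq:square} is indexed by the subsets $T\subseteq\{1,2\}$, this map is induced by the inclusions $(T,T)\subseteq(T\cup\{1\},T\cup\{2\})$. After applying $B$, it is the identity at the final vertex, and a map between trivial spectra at each of the two middle vertices. It therefore induces an equivalence between the pullbacks of these three vertices. Hence $t_N:B(Z,Z)\to\Omega B(\Sigma Z,\Sigma Z)$ factors through $B(C_1,C_2)\simeq *$. So $\sigma_N$ is null for every $Z$, and $(*)$ applies.

(2) Let $N$ be the fibre of $H\to P_1H$. Then $N$ is reduced and $P_1N\simeq *$. The fibre of the map in question is $NK$, so we must show that $P_1(NK)\simeq *$. By its definition, $\sigma_K$ is the final component of a map from the square \eqref{eq:square} for $KZ$ to the image under $K$ of the square for $Z$, whose initial component is the identity. Applying $N$ to this map of squares shows that $\sigma_{NK}\simeq N(\sigma_K)\circ\sigma_N$. By induction and the naturality of $\sigma_N$, it follows that $\sigma^m_{NK}$ is homotopic to the composite
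\[ \Sigma^mN(KZ)\xrightarrow{\ \sigma_N^m\ }N(\Sigma^mKZ)\xrightarrow{\ N(\sigma_K^m)\ }NK(\Sigma^mZ). \]
By $(*)$ for $N$, each class in $\pi_*N(KZ)$ is sent to zero by the first map for some $m$. So $P_1(NK)\simeq *$, by $(*)$ for $NK$.

(3) Since $H$ preserves colimits and $\spectra$ is stable, $H$ also preserves finite limits. It therefore carries the sequence $K\to\Omega K\Sigma\to\cdots$ to the sequence $HK\to\Omega HK\Sigma\to\cdots$, and the colimit of the first to the colimit of the second. This identifies $HK\to H(P_1K)$ with $HK\to P_1(HK)$, which is a $P_1$-equivalence.
\end{proof}

\end{document}
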